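# The onset of velocity enhancement by a line of fast diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a reaction-diffusion equation of ignition type in a half-plane or a wide strip, coupled to a line with a large diffusivity $D$. An invasion starting from a compactly supported datum first advances at bounded velocity, and only later at a velocity of order $\sqrt D$. Dietrich and Roquejoffre placed the duration of the first stage, in a strip, roughly between $D^{1/7}$ and $D^{1/2}$, and asked for its true size. We prove that it is equivalent to $\tau_*D^{1/3}$ in a strip and to $\tau_*D^{2/5}$ in the half-plane. The constant does not depend on the datum: it is the time at which the solution of a fractional Volterra system reaches the ignition threshold. This system describes the whole slow stage, and the passage to the fast stage is instantaneous on its time scale. The analysis extends to initial widths $o(\sqrt D)$.

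## 1. Introduction

We study, for large $D$, the Cauchy problem for

$$
\begin{cases}
u_t-Du_{xx}=v(t,x,0)-\mu u, & x\in\mathbb R,\\
v_t-d\Delta v=f(v), & (x,y)\in\Omega_L:=\mathbb R\times(0,L),\\
-d\,v_y(t,x,0)=\mu u-v(t,x,0),\\
v_y(t,x,L)=0 .
\end{cases}\tag{1}
$$

Here $d,\mu>0$ are fixed and $0<L\le+\infty$. The last condition is dropped when $L=+\infty$. The line $y=0$ is called the road, and $\Omega_L$ the field.

Berestycki, Roquejoffre and Rossi [4] proposed (1) as a model for invasions along transport routes. For a KPP reaction in the half-plane, they proved that the spreading velocity along the road is asymptotically proportional to $\sqrt D$. We are concerned with reactions that have a threshold.

**Assumption A.** The function $f$ is smooth on $[0,1]$, vanishes on $[0,\theta]\cup\{1\}$ for some $\theta\in(0,1)$, is positive on $(\theta,1)$, and satisfies $f'(1)<0$. We extend $f$ by zero outside $[0,1]$ and put $F(v)=\int_0^vf$, $M=\operatorname{Lip}f$.

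For such reactions Dietrich obtained the same enhancement for travelling waves. We state his result with both axes reversed.

**Theorem ([8]).** *Let $L<+\infty$. The travelling wave velocity of (1) satisfies $c(D)\sim c_\infty\sqrt D$. Here $c_\infty>0$ is the unique number for which*

$$
\begin{aligned}
&-\phi''-c_\infty\phi'=\mu(\psi(x,0)-\phi),\qquad -c_\infty\psi_x-d\psi_{yy}=f(\psi),\\
&-d\psi_y(x,0)=\phi-\psi(x,0),\qquad \psi_y(x,L)=0
\end{aligned}\tag{2}
$$

*has a classical solution with $\phi',\psi_x<0$, tending to $1$ as $x\to-\infty$ and to $0$ as $x\to+\infty$, uniformly in $y$.*

Dietrich and Roquejoffre then found that a localised population does not take this velocity at once.

**Theorem ([9]).** *Let $L<+\infty$ be large, and let the initial datum be compactly supported, with $v_0$ close to $1$ on a long interval independent of $D$. The time needed for $\mu u$ and $v$ to be close to $1$ on a length of order $\sqrt D$ is at most $D^{1/2}h(D)+O(1)$, for any $h(D)\to+\infty$. It is at least $C_\varepsilon D^{1/7-\varepsilon}$, for any $\varepsilon>0$.*

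They left the gap between these bounds as an open question. It is the question of when the road begins to drive the invasion. We answer it with an exact equivalent, both in the strip and in the original half-plane setting.

Over bounded times and distances, the field sees the road as a reservoir of constant density $s$:

$$
v_t-d\Delta v=f(v),\qquad -d\,v_y(t,x,0)+v(t,x,0)=s,\qquad v_y(t,x,L)=0. \tag{$P_s$}
$$

Let $V_s(y)$ be the largest $x$-independent steady state of $(P_s)$ with values in $[0,1]$. We call a datum *invading* if the solution of $(P_0)$ that starts from it converges locally uniformly to $V_0$. For large $L$, any datum close enough to $1$ on a large enough rectangle is invading (see Section 2.3). This covers the data of [9].

For a solution of (1), define the position of the front and the transition time by

$$
X_D(t)=\sup\{|x|:\ v(t,x,y)>\theta\text{ for some }y\},\qquad t_D=\inf\{t:\ X_D(t)\ge\sqrt D\},
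$$

with $\sup\emptyset=0$.

**Theorem 1.** *There is $L_0=L_0(f,d)$ with the following property. For $L_0\le L\le+\infty$ there is $\tau_*>0$, depending only on $f,d,\mu,L$, such that for all compactly supported data with $0\le\mu u_0,v_0\le1$ and $v_0$ invading,*

$$
t_D\sim\tau_*D^{1/3}\quad\text{if }L<+\infty,\qquad\qquad t_D\sim\tau_*D^{2/5}\quad\text{if }L=+\infty .
$$

The exponents have a simple heuristic explanation. By time $t$, a slow front has passed a mass of order $t^2$ to the road. In a strip, this mass is spread over a length $\sqrt{Dt}$. In the half-plane, it occupies a layer of length $\sqrt D\,t^{1/4}$ and depth $t^{1/2}$. The transition occurs when the resulting density reaches $\theta$. Meanwhile this density changes both the velocity of the slow front and the flux that it gives to the road, and this feedback determines $\tau_*$.

Theorem 1 comes from a description of the whole solution, in which the width of the data may depend on $D$.

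**Assumption B.** We have $0\le\mu u_0,v_0\le1$, both functions vanish for $|x|\ge\ell+A$, and $v_0(x,y)\ge v_*(x-a,y)$ for all $|a|\le\ell$. The constant $A$ and the invading datum $v_*$ are independent of $D$, and $0\le\ell=o(\sqrt D)$.

Set

$$
(\alpha,\kappa)=\Big(\frac12,\frac{\mu}{\sqrt{1+\mu L}}\Big)\ \text{ if }L<+\infty,\qquad (\alpha,\kappa)=\Big(\frac14,\frac{\mu^{1/2}}{d^{1/4}}\Big)\ \text{ if }L=+\infty .
$$

Define a time scale $T$ and a length scale $\Lambda$ by

$$
\Lambda=\ell+T,\qquad \Lambda T^\alpha=\sqrt D. \tag{3}
$$

Then $T\to+\infty$ and $\Lambda=o(\sqrt D)$. We assume that $T/\Lambda$ has a limit $\nu\in[0,1]$. Fixed data correspond to $\ell=0$, $\nu=1$ and $T=D^{1/(2+2\alpha)}$.

The flux into the road and the velocity of the slow front are given by $J(s)=V_s(0)-s$ and

$$
\gamma(s)^2=d\sup_{\varphi}\ \frac{\int_{\Omega_L}e^x\big(2F(s+\varphi)-d\varphi_y^2\big)-\int_{\mathbb R}e^x\varphi(x,0)^2}{\int_{\Omega_L}e^x\varphi_x^2}, \tag{4}
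$$

where $0\ne\varphi\in C_c^\infty(\overline{\Omega_L})$. With $k(\tau)=\kappa\,\tau^{\alpha-1}/\Gamma(\alpha)$, the limiting system is

$$
U(\tau)=\int_0^\tau k(\tau-\sigma)\,J(U(\sigma))\,X(\sigma)\,d\sigma,\qquad X(\tau)=1-\nu+\nu\int_0^\tau\gamma(U(\sigma))\,d\sigma . \tag{5}
$$

It has a unique solution, and $U$ increases from $0$ to $\theta$ in a finite time (Lemma 3.2). **This time is $\tau_*$.**

**Theorem 2 (slow stage).** *Let $L_0\le L\le+\infty$, let Assumptions A and B hold, and let $0<\tau<\tau_*$. As $D\to+\infty$:*

1. *$X_D(\tau T)/\Lambda$ and $\sup_{t\le\tau T}X_D(t)/\Lambda$ converge to $X(\tau)$;*
2. *$\mu u(\tau T,x)\to U(\tau)$ uniformly for $|x|\le\sqrt D$;*
3. *locally uniformly in $y$, $v(\tau T,\Lambda\xi,y)$ converges to $V_{U(\tau)}(y)$ if $|\xi|<X(\tau)$, and to $U(\tau)$ if $|\xi|>X(\tau)$.*

**Theorem 3 (fast stage).** *Under the same assumptions, there are $c_\pm>0$, depending only on $f,d,\mu,L$, such that the following holds. For every $\varepsilon>0$, all large $D$ and all $t\ge(\tau_*+\varepsilon)T$,*

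$$
\mu u,\ v\ge1-\varepsilon\quad\text{for }|x|\le c_-\sqrt D\,(t-\tau_*T),\ \ y\le1/\varepsilon,
$$

*and $X_D(t)\le c_+\sqrt D\,(t-\tau_*T)$. If $L<+\infty$, then for every $\tau>\tau_*$,*

$$
X_D(\tau T)\sim c_\infty\sqrt D\,T\,(\tau-\tau_*). \tag{6}
$$

Since $\Lambda=o(\sqrt D)$, these two theorems give $t_D\sim\tau_*T$, which contains Theorem 1. They give the same equivalent for the time considered in [9].

**Remark 1.1.** Let $c_{\rm pl}(s)>0$ be the unique velocity for which $d\Phi''+c\Phi'+f(\Phi)=0$ has a decreasing solution from $1$ to $s\in[0,\theta)$ (Kanel' [14]), and let $c_0=c_{\rm pl}(0)$. In the half-plane, $\gamma=c_{\rm pl}$ and $J(s)$ is the positive root of $J^2=2d\int_{s+J}^1f$. For fixed data, (5) then gives

$$
\frac{\theta\,\Gamma(9/4)}{\kappa\,J(0)\,c_{\rm pl}(\theta^-)}\le\tau_*^{5/4}\le\frac{\theta\,\Gamma(9/4)}{\kappa\,J(\theta)\,c_0}.
$$

**Remark 1.2.** For wide data ($\nu=0$), $t_D\sim\tau_*D/\ell^2$ in a strip and $t_D\sim\tau_*D^2/\ell^4$ in the half-plane. So the waiting time is unbounded at every width below the scale $\sqrt D$ suggested at the end of [8].

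### Some other results

The KPP version of (1) is well understood. Its expansion shape was found in [5], and a Hamilton–Jacobi description is given in [13]. There the linearisation at $0$ drives the propagation, whereas here small densities do not grow at all. Caffarelli and Roquejoffre [6] studied travelling waves for a related free boundary problem. Strong shear flows also accelerate ignition fronts [12], but they can quench data of fixed size [7].

Several of our tools come from earlier work. Comparison with $(P_0)$, and the picture of a road that slowly recovers mass, are in the spirit of [9]. Robin problems in a half-space were studied by Berestycki and Graham [3], and the linear road-field system by Alfaro, Ducasse and Tréton [1]. The weighted energy behind (4) goes back to Fife and McLeod [11]; its use to construct fronts is due to Heinze and to Lucia, Muratov and Novaga (see [15, 16]). The concavity argument in Lemma 5.2 adapts one from [8]. Volterra equations of fractional order also occur in the theory of flame balls [2]. We prove the versions of these tools that we need.

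### Organisation of the paper

- Section 2 constructs barriers for $(P_s)$ that move at velocities close to $\gamma(s)$.
- Section 3 computes the response of the road to a localised source, and solves (5).
- Section 4 combines the two to prove Theorem 2.
- Section 5 shows that the road crosses the threshold at time $\tau_*T$, and proves Theorem 3.

From now on $w=\mu u$ and $D\ge d$. Solutions take values in $[0,1]$, and *entire* solutions are defined for all $t\in\mathbb R$. We use the comparison principle for (1) freely [4, 9]. Local Hölder estimates for $v$, up to the boundary, involve only $\sup|w|$, so they are uniform in $D$.

## 2. The field next to a road of constant density

Since $f'(\theta)=0$, we can fix $\beta\in(\theta,1)$ such that

$$
36\,d\max_{[0,\beta]}|f'|<c_0^2. \tag{7}
$$

### 2.1 Steady states

**Lemma 2.1.** *Let $L$ be large or infinite, and $0\le s\le\theta$. Then $V_s$ is the only $x$-independent steady state of $(P_s)$ with supremum at least $\beta$. It satisfies $s<V_s<1$, and it is continuous and strictly increasing in $s$. The function $J$ is positive and Lipschitz on $[0,\theta]$.*

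*Proof.* A steady state $V(y)$ is concave and nondecreasing. If $m$ is its supremum, then $\frac d2V'^2=F(m)-F(V)$.

If $L=+\infty$, then $f(m)=0$, so $m\ge\beta$ forces $m=1$. With $b=V(0)$, the boundary condition reads
$$s=b-\sqrt{2d(F(1)-F(b))}.$$
The right-hand side increases with slope at least $1$, from a negative value at $b=0$ to $1$ at $b=1$. So $b\in(s,1)$ is a Lipschitz increasing function of $s$, and the assertions follow.

If $L<+\infty$, let $V$ solve $dV''+f(V)=0$, $V(L)=m$, $V'(L)=0$. Put $H(m)=V(0)-dV'(0)$ and $Z=\partial_mV$. We have to solve $H(m)=s$ in $[\beta,1]$. We claim that there is $\eta>0$, independent of $L$, such that

$$
m\ge1-\eta\ \text{ and }\ H(m)\ge0\quad\Longrightarrow\quad Z>0\ \text{ and }\ H'(m)>0.
$$

Fix $b\in(\beta,1)$ with $f'<0$ on $[b,1]$, and let $m\ge(1+b)/2$. Where $V\ge b$, the equation $dZ''+f'(V)Z=0$ gives $Z\ge1$ and $Z'\le0$. This proves the claim if $V(0)\ge b$.

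Otherwise let $V(y_1)=b$. On $[0,y_1]$, $V'$ lies between two positive constants independent of $L$ and $m$. Since $V(0)\ge0$, it follows that $y_1\le C$. The Wronskian identity $d(Z'V'-ZV'')=f(m)$ gives $(Z/V')'=f(m)/(dV'^2)$. So, when $f(m)$ is small, $Z$ is bounded below on $[0,y_1]$ by a fixed positive constant. The same identity gives $dZ'(0)\le Cf(m)$, because $V''\le0$. The claim follows.

On $[\beta,1-\eta]$, $f$ is bounded below by a positive constant. By concavity, $H(m)\le V(0)<0$ on this interval once $L$ is large. Since $H(1)=1$, the equation $H(m)=s$ has a unique root $m(s)<1$, which is $C^1$ and increasing. Finally, $J(s)=dV'(0)=\int_0^Lf(V)>0$. ∎

For $s\in[0,1]$, the solution of $(P_s)$ starting from $0$ increases to a steady state $\underline V_s(y)$. The solution starting from $1$ decreases to $V_s$. Since steady states are concave and nondecreasing,

$$
j(s):=\underline V_s(0)-s\ge0,\qquad j(s)>0\ \text{ if }\theta<s<1. \tag{8}
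$$

Also $\underline V_s\equiv s$ if $s\le\theta$ or $s=1$. Comparing with these two solutions, started at times tending to $-\infty$, gives three facts.

- **(E1)** An entire solution of the field equation with $-dv_y+v\ge s$ on the road satisfies $v\ge\underline V_s$.
- **(E2)** For $s\le\theta$, entire solutions of $(P_s)$ satisfy $s\le v\le V_s$.
- **(E3)** If $f$ is replaced by $0$, the only entire solution of $(P_s)$ is the constant $s$.

### 2.2 The slow velocity

On $H^1(\Omega_L,e^{cx/d}dx\,dy)$, consider

$$
E_{c,s}[\varphi]=\int_{\Omega_L}e^{cx/d}\Big(\frac d2|\nabla\varphi|^2-F(s+\varphi)\Big)+\frac12\int_{\mathbb R}e^{cx/d}\varphi(x,0)^2 .
$$

If $\varphi$ is a critical point, then $s+\varphi(x-ct,y)$ solves $(P_s)$. Truncating $\varphi$ to $[0,1-s]$ does not increase the energy. The change of variable $x\mapsto cx/d$ shows that $E_{c,s}$ takes negative values exactly when $c<\gamma(s)$.

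Integration by parts gives Hardy's inequality $\int e^x\varphi^2\le4\int e^x\varphi_x^2$. Together with (7), it implies

$$
c\ge c_0/3,\quad 0\le\varphi\le\beta-s,\quad\varphi\not\equiv0\qquad\Longrightarrow\qquad E_{c,s}[\varphi]>0. \tag{9}
$$

**Lemma 2.2.** *For $L$ large or infinite, $\gamma$ is nondecreasing and locally Lipschitz on $[0,\theta)$, and $c_0/2\le\gamma\le2\sqrt{dM}$. If $L=+\infty$, then $\gamma\ge c_{\rm pl}$.*

*Proof.* Monotonicity is clear. For $s<s'<\theta$ we have

$$
F(s+\varphi)\le\frac M2\varphi^2,\qquad F(s'+\varphi)-F(s+\varphi)\le\frac{M(s'-s)}{\theta-s'}\,\varphi^2 .
$$

By Hardy's inequality, $\gamma^2\le4dM$ and $\gamma^2$ is locally Lipschitz.

Let $\Phi$ be the planar wave from $1$ to $s$, and $c=c_{\rm pl}(s)$. Integrating the derivative of $e^{cx/d}(\frac d2\Phi'^2+F(\Phi))$ gives
$$\int_{\mathbb R} e^{cx/d}\Big(\frac d2\Phi'^2-F(\Phi)\Big)=0.$$
When $L=+\infty$, test (4), extended by density, with $(\Phi(xd/c)-s)\chi(y/R)$, where $\chi\in C_c^\infty(0,+\infty)$. Let $R\to+\infty$, and then let $\chi$ tend to $\mathbf 1_{(1,2)}$. This gives $\gamma(s)\ge c$.

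In particular, some compactly supported function has quotient larger than $c_0^2/4$ for $s=0$. It is admissible in all wide enough strips. ∎

We fix $L_0$ so that Lemmas 2.1 and 2.2 hold for $L\ge L_0$.

### 2.3 Barriers

**Proposition 2.3.** *Let $0\le s<\theta$ and $c_0/3\le c<\gamma(s)$. There are $R>0$ and a continuous function $W(y)$ with $s\le W<V_s$ and the following properties. We have $R>L$ in a strip, and $W=s$ for $y\ge R$ in the half-plane.*

*(i) For $s\le s'\le\theta$, the only entire solution of $(P_{s'})$ above $W$ is $V_{s'}$.*

*(ii) Let $a\ge5R$. Suppose that $v$ is a supersolution of $(P_s)$ with $v\ge s$ in the region $t_0\le t\le t_1$, $|x|\le a+c(t_1-t_0)$, $y\le R$. If $v(t_0)\ge W$ for $|x|\le a$, $y\le R$, then*

$$
v(t,x,y)\ge W(y)\quad\text{for }t_0\le t\le t_1,\ \ |x|\le a-2R+c(t-t_0),\ \ y\le R .
$$

*Proof.* Let $\mathcal R=(-R,R)\times(0,\min(L,R))$. Minimise $E_{c,s}$ among functions on $\mathcal R$ that vanish on $\partial\mathcal R\cap\Omega_L$. For large $R$ the minimum is negative. There is a continuous minimiser with $0\le\varphi\le1-s$, and $\max(s+\varphi)>\beta$ by (9).

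The function $s+\varphi(x-ct,y)$ solves $(P_s)$ in a moving rectangle, and equals $s$ on the sides of it that lie in $\Omega_L$. So if it starts below a supersolution $v\ge s$, it stays below. The same is true of its translates and of its mirror image. Extend $\varphi$ by zero and put $W(y)=s+\max_x\varphi(x,y)$.

The solution of $(P_{s'})$ starting from $W$ stays above all translates of $s+\varphi(x-ct,y)$, hence above $W$. It is therefore nondecreasing in time, and its limit is $V_{s'}$ by Lemma 2.1. With (E2), this proves (i). It also gives $W\le V_s$. The inequality is strict by the strong maximum principle and Hopf's lemma, applied to $V_s-s-\varphi$ in $\mathcal R$.

For (ii), suppose that $v\ge W$ on $|x|\le a'$ at some time $t'$. Using all the translates that fit in this interval, we get

$$
v(t)\ge W\quad\text{on the two intervals }\ |x\pm c(t-t')|\le a'-2R. \tag{10}
$$

Take $a'=5R$ and $c(t-t')=3R$. By induction, $v\ge W$ on $|x|\le5R$ at each time $t_0+3nR/c$. Apply (10) from all these times with $a'=5R$, and from $t_0$ with $a'=a$. The intervals obtained cover $|x|\le a-2R+c(t-t_0)$. ∎

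Let $R_0,W_0$ correspond to $s=0$, $c=c_0/3$. By (ii) and (i), the datum $W_0(y)\mathbf 1_{|x|\le5R_0}$ is invading. It has compact support and maximum less than $1$, which proves the criterion given in the introduction.

Conversely, the solution of $(P_0)$ from any invading datum eventually lies above $W_0(y)\mathbf 1_{|x|\le5R_0}$. In (1), $v$ is a supersolution of $(P_0)$. So, under Assumption B, there is $t_0$ independent of $D$ such that

$$
v(t_0)\ge W_0\,\mathbf 1_{|x|\le\ell+5R_0},\qquad v(t)\ge W_0\ \text{ for }t\ge t_0,\ |x|\le\ell+3R_0+\frac{c_0}3(t-t_0). \tag{11}
$$

**Proposition 2.4.** *Let $0\le s<\theta$ and $c>\gamma(s)$. There is $\Psi(x,y)$, nonincreasing in $x$, such that $\Psi(x-ct,y)$ is a supersolution of $(P_s)$ and $\Psi(+\infty,y)=s$. If $L<+\infty$, then $\Psi(-\infty,y)=V_s(y)$. If $L=+\infty$, then $\Psi=1$ for $x$ negative enough. The limits are uniform in $y$.*

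*Proof.* Let $L=+\infty$, so that $c>c_{\rm pl}(s)$. Solve $d\Psi''+c\Psi'+f(\Psi)=0$ with $\Psi=s+(\theta-s)e^{-cx/d}$ for $x\ge0$. As a function of $\Psi$, the slope $p=-\Psi'$ satisfies $d\,p'=c-f/p$. Let $p_0$ be the same function for the planar wave. Then $p-p_0$ is positive at $\theta$, and increasing while it is positive. So $\Psi$ reaches $1$ at a finite point, and we continue it by $1$ to the left. The boundary inequality holds because $\Psi\ge s$.

Let $L<+\infty$. We first show that the supremum (4) is attained in the weighted Sobolev space. Take a maximising sequence with $0\le\varphi_n\le1-s$, translated so that $\int e^x\varphi_{n,x}^2=1$. The numerators are positive, so Hardy's inequality bounds the sequence in $H^1(\Omega_L,e^x)$.

We have $F(s+\varphi)\le C\min(1,\varphi^4)$. The Sobolev inequality on $(i,i+1)\times(0,L)$ then shows that this cell contributes at most $Ce^{-|i|}$ to $\int e^xF(s+\varphi_n)$. Hence this integral passes to the weak limit. The quadratic terms are weakly lower semicontinuous, so the weak limit is a maximiser.

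After rescaling, we have a nonzero minimiser $\varphi\ge0$ of $E=E_{\gamma(s),s}$, with $E[\varphi]=0$. For $h>0$, the translate $\varphi_h=\varphi(\cdot+h,\cdot)$ also has zero energy. Since $E\ge0$ and
$$E[\max(\varphi,\varphi_h)]+E[\min(\varphi,\varphi_h)]=0,$$
the function $\max(\varphi,\varphi_h)$ is a minimiser, hence a solution. By the strong maximum principle, either $\varphi_h\le\varphi$ or $\varphi_h>\varphi$ everywhere. The second case is impossible because $\varphi_h$ has a smaller weighted norm.

Thus $\Psi=s+\varphi$ is nonincreasing, and it tends to $s$ at $+\infty$. Its limit at $-\infty$ is a steady state that exceeds $\beta$ somewhere, by (9). This limit is therefore $V_s$. By monotonicity, $\Psi(x-ct,y)$ is a supersolution for all $c\ge\gamma(s)$. ∎

In the half-plane, this construction works for any $c>c_{\rm pl}(s)$. The moving rectangles of Proposition 2.3 cannot overtake such a supersolution. Hence $\gamma=c_{\rm pl}$, as stated in Remark 1.1.

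## 3. The road and the limiting system

### 3.1 Response to a localised source

Write $v=z+q$, where

$$
\begin{aligned}
&z_t=d\Delta z, &&-dz_y+z=w\ \text{ on }y=0, &&z(0)=0,\\
&q_t-d\Delta q=f(v), &&-dq_y+q=0\ \text{ on }y=0, &&q(0)=v_0,
\end{aligned}
$$

with Neumann conditions on $y=L$. Then $0\le z,q\le1$, and

$$
w_t-Dw_{xx}=\mu\big(z(t,x,0)-w\big)+\mu\,q(t,x,0).
$$

So $(w,z)$ solves the *linear* road-field system with a source $\mu q$ on the road. Put

$$
Q_D(\sigma,\xi)=q(T\sigma,\Lambda\xi,0),\qquad S_D(\sigma)=\frac12\int_{\mathbb R}Q_D(\sigma,\xi)\,d\xi .
$$

For each $D$, $S_D$ is locally bounded, because $w,v\le e^{(M+1)t-(|x|-\ell-A)/\sqrt D}$. Convolutions in time are taken over $(0,\tau)$.

**Proposition 3.1.** *There are $k_D,r_D\ge0$, with $k_D\to k$ and $r_D\to0$ in $L^1_{\rm loc}[0,+\infty)$, such that, with $\Theta_D=k_D*S_D$:*

*(a) $w(T\tau,x)\le\Theta_D(\tau)+o(1)$ for $T\tau\ge1$;*

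*(b) $z(T\tau,x,y)\le\max_{[0,\tau]}\Theta_D+o(1)$;*

*(c) for $|x|\le\sqrt D$ and $0<B\le\sqrt D/\Lambda$,*
$$
w(T\tau,x)\ge\frac12\int_0^\tau(k_D-r_D)(\tau-\sigma)\int_{-B}^BQ_D(\sigma,\xi)\,d\xi\,d\sigma .
$$

*The terms $o(1)$ are uniform in all variables.*

*Proof.* Let $G(t,x)\ge0$ be the road component of the solution of the linear system with datum $(\delta_0,0)$. By Duhamel's formula, $w=w^0+w^1$, with

$$
w^0=G(t)*_x\mu u_0,\qquad w^1=\mu\int_0^tG(t-t')*_xq(t',\cdot,0)\,dt' .
$$

Split $z=z^0+z^1$ accordingly.

*The kernel.* Take the Fourier transform in $x$, with dual variable $\omega$. The system becomes the semigroup on $\mathbb R\times L^2(0,L)$, with squared norm $w^2/\mu+\int z^2$, associated with the nonnegative form

$$
\frac{D\omega^2}{\mu}w^2+(w-z(0))^2+d\int_0^L(z'^2+\omega^2z^2).
$$

The function $\hat G(t,\omega)$ is a diagonal matrix element of this self-adjoint semigroup. It is therefore nonnegative and nonincreasing in $t$. Hence $G(t,x)\le g(t):=G(t,0)$, and $g$ is nonincreasing. Solving the ordinary differential equation in $y$ gives

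$$
\int_0^\infty e^{-pt}\hat G\,dt=\frac1{p+D\omega^2+\mu h(p+d\omega^2)},\qquad h(r)=\frac{\sqrt{dr}\tanh(L\sqrt{r/d})}{1+\sqrt{dr}\tanh(L\sqrt{r/d})},
$$

where $\tanh$ is replaced by $1$ if $L=+\infty$. The function $h$ is increasing. In both geometries, $r+\mu h(r)\sim(\mu/\kappa)^2r^{2\alpha}$ as $r\to0$.

Define

$$
k_D(\tau)=2\mu T\Lambda\,g(T\tau),\qquad r_D(\tau)=2\mu T\Lambda\sup_{|x|\le2\sqrt D}\big(g(T\tau)-G(T\tau,x)\big).
$$

Substitute $\omega=\zeta/(\sqrt D\,T^\alpha)$ and use (3). We obtain

$$
\int_0^\infty e^{-p\tau}k_D\,d\tau=\frac\mu\pi\int_{\mathbb R}\frac{d\zeta}{\zeta^2+b_D(\zeta)},\qquad b_D(\zeta)=T^{2\alpha}\Big[\frac pT+\mu h\Big(\frac pT+\frac{d\zeta^2}{DT^{2\alpha}}\Big)\Big].
$$

Since $D\ge T^2$, we have $b_D(\zeta)\to(\mu/\kappa)^2p^{2\alpha}$. Also $b_D(\zeta)\ge b_D(0)$. By dominated convergence the integral tends to $\kappa p^{-\alpha}$, which is the Laplace transform of $k$.

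The continuity theorem [10, XIII.1] gives $\int_0^\tau k_D\to\int_0^\tau k$ for each $\tau$. As the $k_D$ are monotone, they converge pointwise, and then in $L^1_{\rm loc}$ by Scheffé's lemma.

For $|x|\le2\sqrt D$ we have $1-\cos\omega x\le2\min(1,\zeta^2T^{-2\alpha})$. The Laplace transform of $r_D$ is thus bounded by the same integral with this extra factor, and it tends to $0$.

*The estimates.* The formula for $w^1$ gives (c), and also $w^1(T\tau,x)\le\Theta_D(\tau)$. By the maximum principle, $z^1(T\tau)\le\max_{[0,\tau]}\Theta_D$.

Since $g$ is monotone, $t\,g(t)\le e\int_0^\infty e^{-t'/t}g(t')\,dt'\le\frac e2\sqrt{t/D}$. Therefore

$$
w^0\le\min\big(1,\ e\,\varepsilon_D/\sqrt t\big),\qquad\varepsilon_D=(\ell+A)/\sqrt D\to0 .
$$

This proves (a). Up to time $\varepsilon_D$, $z^0$ is $o(1)$ because its Robin datum is bounded. Afterwards its Robin datum is at most $e\sqrt{\varepsilon_D}$. So $z^0=o(1)$ for all times, and (b) follows. ∎

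### 3.2 The Volterra system

**Lemma 3.2.** *System (5) has a unique continuous solution on a maximal interval $[0,\tau_*)$ where $U<\theta$. The time $\tau_*$ is finite, $U$ is strictly increasing, and $U(\tau_*^-)=\theta$. Moreover, let $S_*=J(U)X$ on $[0,\tau_*]$ and $S_*=J(\theta)X(\tau_*)$ afterwards. Then*

$$
k*S_*(\tau)>\theta\quad\text{for all }\tau>\tau_*. \tag{12}
$$

*Proof.* Extend $J$ by constants outside $[0,\theta]$. By Lemmas 2.1 and 2.2, Picard iteration gives existence and uniqueness as long as $U<\theta$. Since $U\ge(\min J)\,k*(1-\nu+\nu c_0\tau/2)$, the maximal time is finite.

Now regard $X$ as a given continuous nondecreasing function, positive for $\tau>0$. We show that the solution of $U=k*(J(U)X)$ is strictly increasing. On a bounded interval, take $\lambda>\kappa\operatorname{Lip}J\,\max X$. The equation is equivalent to

$$
U=\rho*\big(\kappa J(U)X+\lambda U\big),\qquad \rho(\tau)=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{e^{-r\tau}r^\alpha\,dr}{r^{2\alpha}+2\lambda r^\alpha\cos\pi\alpha+\lambda^2}>0,
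$$

since $\rho$ has Laplace transform $1/(p^\alpha+\lambda)$. The expression in brackets is nondecreasing in $U$ and in $X$. So the Picard iterates starting from $0$ are nonnegative and nondecreasing in $\tau$, and so is their limit $U$. The bracket is then nondecreasing and positive for $\tau>0$. Its convolution with $\rho$ is strictly increasing.

This gives the monotonicity of $U$, and $U(\tau_*^-)=\theta$ by maximality. Finally, continue $X$ by the constant $X(\tau_*)$. The corresponding solution is strictly increasing, so it exceeds $\theta$ after $\tau_*$. It then coincides with $k*S_*$, which proves (12). ∎

## 4. The slow stage

We prove Theorem 2. Fix $\tau_1<\tau_*$ and $\theta_1\in(U(\tau_1),\theta)$. Let $\tau_D$ be the largest $\tau\le\tau_1$ such that the continuous function $\Theta_D$ is at most $\theta_1$ on $[0,\tau]$. We identify all limit points up to this time, and deduce that $\tau_D=\tau_1$ for large $D$.

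**Step 1: compactness.** For large $D$ and $t\le T\tau_D$, Proposition 3.1(b) gives $z\le\theta$. Hence $f(v)=f(z+q)\le Mq$, and

$$
q(t,x,y)\le\min\big(1,\ e^{(M+d)t+\ell+A-|x|}\big). \tag{13}
$$

In particular, $Q_D(\sigma,\xi)\le\min(1,e^{C-|\xi|})$ for $\sigma\le\tau_D$.

From any sequence $D\to+\infty$, extract a subsequence along which $\tau_D\to\bar\tau$ and $S_D\mathbf 1_{[0,\tau_D]}$ converges weakly-$*$ in $L^\infty$ to some $S$. Put $\tilde U=k*S$. Since $k_D\to k$ in $L^1$, we have $\Theta_D-\tilde U\to0$ uniformly on $[0,\tau_D]$. So $\tilde U\le\theta_1$ on $[0,\bar\tau]$. After a further extraction,

$$
\text{either }\ \tau_D=\tau_1\text{ along the subsequence,}\qquad\text{or }\ \tilde U(\bar\tau)=\theta_1. \tag{14}
$$

In both cases $\bar\tau>0$. Apply Proposition 3.1 with $B=\sqrt D/\Lambda$. Uniformly for $1\le t\le T\tau_D$, we get

$$
\sup_xw(t,x)\le\tilde U(t/T)+o(1),\qquad w(t,x)=\tilde U(t/T)+o(1)\ \text{ for }|x|\le\sqrt D. \tag{15}
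$$

For $0<\tau<\bar\tau$, a *limit at $(\tau,\xi)$* will mean a locally uniform limit, along a further subsequence, of $v(t_n+\cdot,x_n+\cdot,\cdot)$ with $t_n/T\to\tau$ and $x_n/\Lambda\to\xi$. By (15), it is an entire solution of $(P_{\tilde U(\tau)})$. By (E2), it lies between $\tilde U(\tau)$ and $V_{\tilde U(\tau)}$. By (E3), the corresponding limit of $z$ is the constant $\tilde U(\tau)$. Consequently

$$
\limsup Q_D(\tau,\xi)\le J(\tilde U(\tau)). \tag{16}
$$

We do not yet know that $\tilde U$ is monotone. So we set $\tilde U^*(\tau)=\max_{[0,\tau]}\tilde U$ and

$$
X^-(\tau)=1-\nu+\nu\int_0^\tau\gamma(\tilde U),\qquad X^+(\tau)=1-\nu+\nu\int_0^\tau\gamma(\tilde U^*).
$$

**Step 2: the front stays behind $X^+$.** Fix $\tau<\bar\tau$ and a subdivision $0=\sigma_0<\dots<\sigma_N=\tau$. Choose levels $0<s_0<\dots<s_N<\theta$ with $s_i>\tilde U^*(\sigma_i)$. Choose velocities $b_i>\gamma(s_i)$, and let $\Psi_i$ be given by Proposition 2.4.

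On any fixed interval $[0,t_1]$ and for large $D$, we have $z\le s_0$, and $w\le s_0$ if $t\ge1$. In a strip, choose $t_1>1$ so that the solution of $(P_{s_0})$ starting from $1$ is strictly below $V_{s_1}$ at time $t_1-1$. In the half-plane take $t_1=1$. Together with $v\le s_0+q$ and (13), this gives

$$
v(t_1,x,y)\le\Psi_1(x-\ell-C,y),
$$

with $C$ independent of $D$. It also gives $X_D\le\ell+C$ on $[0,t_1]$.

By (15), $w\le s_i$ for $1\le t\le T\sigma_i$. So $\Psi_i$, moving at velocity $b_i$, is a supersolution for $v$ up to time $T\sigma_i$. Since $s_i<s_{i+1}$ and $V_{s_i}<V_{s_{i+1}}$, the function $\Psi_i$ lies below a fixed translate of $\Psi_{i+1}$. We can thus pass from one barrier to the next at time $T\sigma_i$, at the cost of a bounded shift. The same argument applies after $x\mapsto-x$. Therefore

$$
\sup_{t\le T\tau}X_D(t)\le\ell+C+T\sum_{i=1}^Nb_i(\sigma_i-\sigma_{i-1}).
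$$

Divide by $\Lambda$ and let $D\to+\infty$. Then refine the subdivision, the levels and the velocities. This yields

$$
\limsup\ \sup_{t\le T\tau}X_D(t)/\Lambda\le X^+(\tau). \tag{17}
$$

Let $x_1=(X^+(\tau)+\varepsilon)\Lambda$. For $|x|\ge x_1$ and $t\le T\tau$, both $f(v)$ and $v_0$ vanish. Hence $q\le e^{dt/T-(|x|-x_1)/\sqrt T}$ in this region. As $\Lambda/\sqrt T\to+\infty$, we conclude that

$$
q(T\tau,\Lambda\xi,y)\to0\ \text{ uniformly in }y,\quad\text{if }|\xi|>X^+(\tau). \tag{18}
$$

**Step 3: the front stays ahead of $X^-$.** Say that $\mathcal B(\tau,\xi)$ holds if every limit at every point $(\tau,\xi')$ with $|\xi'|<\xi$ equals $V_{\tilde U(\tau)}$. In that case $Q_D(\tau,\xi')\to J(\tilde U(\tau))$.

By (11) and Proposition 2.3(i), $\mathcal B(\tau,1-\nu+\nu c_0\tau/3)$ holds for all $\tau\in(0,\bar\tau)$. Fatou's lemma then gives $S>0$ almost everywhere on $(0,\bar\tau)$. So $\tilde U>0$ on this interval.

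Let $0<\sigma<\sigma'<\bar\tau$ and $\xi>0$. Take $0\le s<\min_{[\sigma,\sigma']}\tilde U$ and $c_0/3\le c<\gamma(s)$. We claim that

$$
\mathcal B(\sigma,\xi)\quad\Longrightarrow\quad\mathcal B\big(\sigma',\ \xi+\nu c(\sigma'-\sigma)\big). \tag{19}
$$

Let $R,W$ be given by Proposition 2.3. Choose $\sigma''>\sigma'$ with $\tilde U>s$ on $[\sigma,\sigma'']$, and fix any $B>0$. For large $D$, we have $w\ge s$ and $v\ge s$ in the region
$$T\sigma\le t\le T\sigma'',\qquad |x|\le B\Lambda,\qquad y\le R.$$
For $w$ this follows from (15). For $v$ it follows by compactness, since all limits are at least $\tilde U>s$.

Let $0<\xi'<\xi$. Since $W<V_s\le V_{\tilde U(\sigma)}$, property $\mathcal B(\sigma,\xi)$ gives $v(T\sigma)\ge W$ for $|x|\le\xi'\Lambda$, $y\le R$. By Proposition 2.3(ii), $v\ge W$ for $y\le R$ and
$$|x|\le\xi'\Lambda-2R+c(t-T\sigma),\qquad T\sigma\le t\le T\sigma''.$$
So the limits at $(\sigma',\xi'')$ with $|\xi''|<\xi'+\nu c(\sigma'-\sigma)$ lie above $W$; for $y>R$ this follows from (E2). They equal $V_{\tilde U(\sigma')}$ by Proposition 2.3(i). This proves (19).

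Iterate (19) along fine subdivisions of $[\sigma,\tau]$, and then let $\sigma\to0$. We obtain $\mathcal B(\tau,X^-(\tau))$. Since $\sup V_s>\theta$, we also get

$$
\liminf X_D(T\tau)/\Lambda\ge X^-(\tau). \tag{20}
$$

**Step 4: identification.** Combine (16), (18) and Step 3, using the integrable bound on $Q_D$. This gives

$$
J(\tilde U)X^-\le S\le J(\tilde U)X^+\quad\text{a.e. on }(0,\bar\tau).
$$

Let $\mathcal E(\tau)=\max_{[0,\tau]}|\tilde U-U|$. Because $U$ is increasing, we also have $|\tilde U^*-U|\le\mathcal E$. The functions $J$ and $\gamma$ are Lipschitz on $[0,\theta_1]$. Therefore $|X^\pm-X|\le C\mathcal E$, and then $|S-J(U)X|\le C\mathcal E$. Since $\mathcal E$ is nondecreasing, it follows that
$$\mathcal E\le C\,k*\mathcal E.$$
Iterating this inequality gives $\mathcal E=0$.

So $\tilde U=U$ and $X^\pm=X$ on $[0,\bar\tau]$. The second case of (14) is excluded, because $U(\tau_1)<\theta_1$. Thus $\tau_D=\tau_1$. The limit does not depend on the subsequence, and $\tau_1<\tau_*$ was arbitrary. Theorem 2 now follows from (15), (17), (18), (20) and $\mathcal B(\tau,X(\tau))$. ∎

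## 5. The transition and the fast stage

### 5.1 Crossing the threshold

Theorem 2 brings the road density arbitrarily close to $\theta$. The next lemma shows that it goes beyond.

**Lemma 5.1.** *For every $\tau_1>\tau_*$ there is $\delta>0$ such that, for large $D$, $w(t,0)\ge\theta+\delta$ for all $t\ge\tau_1T$.*

*Proof.* By (11) and comparison, it suffices to treat the datum $(0,W_0\mathbf 1_{|x|\le\ell+5R_0})$, which satisfies Assumption B. The corresponding solution is even and nonincreasing in $|x|$. By Proposition 2.3(ii), it lies above its initial datum at all times $h\ge6R_0/c_0$. Hence

$$
(w,v)(t+h)\ge(w,v)(t)\quad\text{for }t\ge0,\ \ h\ge6R_0/c_0. \tag{21}
$$

Fix $\tau_2\in(\tau_*,\tau_1)$. By (12), we can choose $\delta>0$ with

$$
k*S_*(\tau_2)-\delta X(\tau_*)\int_0^{\tau_2}k>\theta+\delta. \tag{22}
$$

Suppose that, along a sequence $D\to+\infty$, $w(t,0)<\theta+\delta$ at some time $t\ge\tau_1T$. By (21) and the monotonicity in $|x|$, $w\le\theta+\delta$ everywhere up to time $\tau_2T$. The same then holds for $z$.

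Let $\tau_*<\sigma<\tau_2$ and $|\xi|<X(\tau_*)$. Apply Theorem 2 at times increasing to $\tau_*$, and use (21). This gives $\liminf v(T\sigma,\Lambda\xi,0)\ge V_\theta(0)$. Therefore
$$\liminf Q_D(\sigma,\xi)\ge J(\theta)-\delta.$$
For $\sigma<\tau_*$ and $|\xi|<X(\sigma)$, we know from Section 4 that $Q_D(\sigma,\xi)\to J(U(\sigma))$.

Now use Proposition 3.1(c) with $B=X(\tau_*)$, and Fatou's lemma. We find that $\liminf w(T\tau_2,0)$ is at least the left-hand side of (22). This contradicts $w\le\theta+\delta$. ∎

### 5.2 One point above the threshold is enough

**Lemma 5.2.** *Let $\delta,\eta,B>0$. There are $\bar t$ and $\bar D$ such that the following holds for $D\ge\bar D$ and any solution of (1). If $w(t,x_0)\ge\theta+\delta$ for all $t\ge t'$, then*

$$
w,v\ge1-\eta\quad\text{for }t\ge t'+\bar t,\ \ |x-x_0|\le B\sqrt D,\ \ y\le B .
$$

*Proof.* Suppose not. After translations, there are $D_n\to+\infty$ and solutions $(w_n,v_n)$ defined for $t\ge-n$, with $w_n(t,0)\ge\theta+\delta$, that violate the conclusion at $t=0$.

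The functions $w_n(t,\sqrt{D_n}\,x)$ solve the heat equation with a bounded right-hand side. A subsequence converges locally uniformly to a function $w_\infty$ on $\mathbb R^2$, Lipschitz in $x$ uniformly in $t$. Put $m(x)=\inf_tw_\infty(t,x)$. Then $m$ is continuous and $m(0)\ge\theta+\delta$.

Fix $(t,x)$. Any local limit of $v_n$ around $(t,\sqrt{D_n}\,x)$, in the original variables, is an entire solution whose Robin datum is at least $m(x)$. By (E1),

$$
\liminf v_n(t,\sqrt{D_n}\,x,0)\ge m(x)+j(m(x)).
$$

Insert this in Duhamel's formula for the road equation, and use Fatou's lemma. With $K(x)=\frac{\sqrt\mu}2e^{-\sqrt\mu|x|}$, we get $w_\infty(t,\cdot)\ge K*_x(m+j(m))$ for every $t$. Hence

$$
-(K*_xm)''=\mu\,(m-K*_xm)\ge\mu\,K*_xj(m)\ge0 .
$$

The function $K*_xm$ is concave and bounded on $\mathbb R$, so it is constant. Then $m$ is constant and $j(m)=0$. Since $m>\theta$, (8) forces $m=1$.

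Thus $w_\infty\equiv1$. By (E1), all local limits of $v_n$ at distance at most $B\sqrt{D_n}$ from the origin equal $1$. This is a contradiction. ∎

### 5.3 Proof of Theorem 3

**Lower bound.** Let $\theta'=(1+\theta)/2$. By Lemmas 5.1 and 5.2, for large $D$ we have $w(t,0)\ge\theta'$ for all $t\ge(\tau_*+\varepsilon/2)T$.

Let $\bar t$ be given by Lemma 5.2 with $\theta+\delta=1-\eta=\theta'$ and $B=1$. It depends only on $f,d,\mu,L$. By induction on $|i|$,

$$
w(t,i\sqrt D)\ge\theta'\quad\text{for }i\in\mathbb Z,\ \ t\ge(\tau_*+\varepsilon/2)T+|i|\,\bar t .
$$

Apply Lemma 5.2 once more at each of these points, with $\eta=\varepsilon$ and $B=\max(1,1/\varepsilon)$. The extra delay is bounded, while $T\to+\infty$. This gives the lower bound with $c_-=1/(3\bar t)$.

**Upper bound.** We may assume $\varepsilon<\tau_*$. Let $t_1=(\tau_*-\varepsilon)T$. By Section 4, at time $t_1$ we have $w,z\le\theta_1$ for some $\theta_1<\theta$, and $q\le\min(1,e^{C\Lambda-|x|})$. The function

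$$
\theta_1+\exp\Big((M+1)(t-t_1)-\frac{x-C\Lambda}{\sqrt D}\Big),
$$

taken as both components, is a supersolution that lies above $(w,v)$ at time $t_1$. So is its mirror image. Hence
$$X_D(t)\le\sqrt D\,\big((M+1)(t-t_1)+C\big).$$
For $t\ge(\tau_*+\varepsilon)T$ we have $t-t_1\le2(t-\tau_*T)$. This gives the upper bound with $c_+=2M+3$.

**The equivalent (6).** Let $L<+\infty$ and $\tau>\tau_*$. Measure $x$ in units of $\sqrt D$, so that (1) becomes

$$
w_t-w_{xx}=\mu(v(t,x,0)-w),\qquad v_t-\frac dDv_{xx}-dv_{yy}=f(v),
$$

with unchanged boundary conditions.

Let $(\phi,\psi)$ solve (2). By parabolic regularity, with $-x$ as the time variable, $\psi_{xx}$ is bounded. By Hopf's lemma, $\psi_x<0$ up to the boundary. Put
$$\eta(t)=\eta_0+\frac dD\|\psi_{xx}\|_\infty\,t.$$
Since $T=o(D)$, we have $\eta(t)\le2\eta_0$ on $[0,\tau T]$ for large $D$. Consider the pairs

$$
\big(\phi(x-ct-a),\ \psi(x-ct-a,y)\big)\pm\eta(t),\qquad\text{with }\pm(c-c_\infty)>0 .
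$$

If $\eta_0$ is small in terms of $|c-c_\infty|$, the upper sign gives a supersolution and the lower sign a subsolution. Indeed, the boundary conditions hold exactly, and the error in the road equation has the right sign. In the field, $\eta'$ absorbs $\frac dD\psi_{xx}$, and it remains to check that

$$
|c-c_\infty|\,|\psi_x|\pm\big(f(\psi)-f(\psi\pm\eta)\big)\ge0 .
$$

Where $\psi$ is close to $0$ or to $1$, this holds because $f$ is nonincreasing there. On the remaining compact set, $|\psi_x|$ is bounded below, so it holds for small $\eta_0$.

Let $t_1=(\tau_*-\varepsilon)T$. For $t\le t_1$ and $x\ge1$, both the reaction and the initial data vanish, by Theorem 2. Hence $w,v\le e^{t/T-(x-1)/\sqrt T}$ in this region. In particular, $w,v\le\eta_0$ at time $t_1$ for $x\ge C\sqrt T$. We can therefore place the supersolution above $(w,v)$ at time $t_1$, with its front at $x=O(\sqrt T)$. The same holds on the left. So, for every $c>c_\infty$,

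$$
\limsup\frac{X_D(\tau T)}{\sqrt D\,T}\le c\,(\tau-\tau_*+\varepsilon).
$$

Finally, let $0<\varepsilon<\tau-\tau_*$ and $t_2=(\tau_*+\varepsilon)T$. By the lower bound already proved, $w,v\ge1-\eta_0$ on $x=0$ for all $t\ge t_2$. Place the subsolution at time $t_2$ so that it is nonpositive on $x\ge0$, with its front at a bounded distance from the origin. Comparison on $x\ge0$ gives, for every $c<c_\infty$,

$$
\liminf\frac{X_D(\tau T)}{\sqrt D\,T}\ge c\,(\tau-\tau_*-\varepsilon).
$$

Letting $\varepsilon\to0$ and $c\to c_\infty$ proves (6). ∎

Two points are not addressed here. In the half-plane, the transition time and the slow stage are determined exactly, but we bound the fast velocity only up to constants. In strips narrower than $L_0$, the slow front may split into several fronts, and (5) would have to be modified accordingly.

## References

[1] M. Alfaro, R. Ducasse, S. Tréton, *The field-road diffusion model: fundamental solution and asymptotic behavior*, arXiv:2207.01859.

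[2] J. Audounet, V. Giovangigli, J.-M. Roquejoffre, *A threshold phenomenon in the propagation of a point source initiated flame*, Physica D 121 (1998).

[3] H. Berestycki, C. Graham, *Reaction-diffusion equations in the half-space*, Ann. Inst. H. Poincaré Anal. Non Linéaire 39 (2022), 1053–1095.

[4] H. Berestycki, J.-M. Roquejoffre, L. Rossi, *The influence of a line with fast diffusion on Fisher-KPP propagation*, J. Math. Biol. 66 (2013), 743–766.

[5] H. Berestycki, J.-M. Roquejoffre, L. Rossi, *The shape of expansion induced by a line with fast diffusion in Fisher-KPP equations*, Comm. Math. Phys. 343 (2016), 207–232.

[6] L. Caffarelli, J.-M. Roquejoffre, *The leading edge of a free boundary interacting with a line of fast diffusion*, Algebra i Analiz 32 (2020), no. 3, 149–179.

[7] P. Constantin, A. Kiselev, L. Ryzhik, *Quenching of flames by fluid advection*, Comm. Pure Appl. Math. 54 (2001).

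[8] L. Dietrich, *Velocity enhancement of reaction-diffusion fronts by a line of fast diffusion*, arXiv:1410.4738.

[9] L. Dietrich, J.-M. Roquejoffre, *Front propagation directed by a line of fast diffusion: large diffusion and large time asymptotics*, J. Éc. polytech. Math. 4 (2017), 141–176.

[10] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[11] P. Fife, J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Rational Mech. Anal. 65 (1977), 335–361.

[12] F. Hamel, A. Zlatoš, *Speed-up of combustion fronts in shear flows*, Math. Ann. 356 (2013).

[13] C. Henderson, K.-Y. Lam, *A Hamilton-Jacobi approach to road-field reaction-diffusion models*, arXiv:2407.15760.

[14] Ya. I. Kanel', *Stabilization of solutions of the Cauchy problem for equations encountered in combustion theory*, Mat. Sb. 59 (1962).

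[15] M. Lucia, C. Muratov, M. Novaga, *Existence of traveling waves of invasion for Ginzburg–Landau-type problems in infinite cylinders*, Arch. Ration. Mech. Anal. 188 (2008).

[16] C. Muratov, M. Novaga, *Front propagation in infinite cylinders. I. A variational approach*, Commun. Math. Sci. 6 (2008).
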